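\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\geta}{\overline{\eta}}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

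\begin{document}

\title[A short proof of the canonical bundle formula]
{A short proof of the canonical bundle formula over a curve in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon X\to Z$ be a fibration onto a curve over a perfect field of characteristic $p>0$, and let $(X,B)$ be a pair with $B\geq 0$, log canonical geometric generic fibre and $K_X+B$ nef over $Z$.
Assuming log resolutions and the LMMP, we give a short proof of Benozzo's theorem that the moduli part is nef on a suitable birational model.
Nefness is obtained from the trace of Frobenius on a log resolution, with no induction on the dimension. The LMMP is run once, and only to construct the model.
We do not need inversion of adjunction, the hypothesis $p>2$, or any dlt or $\Q$-factoriality condition.
For threefolds, the result is unconditional when $p>3$.
\end{abstract}

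\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Given a fibration $f\colon X\to Z$ and a pair $(X,B)$, the canonical bundle formula splits $K_X+B$ as
\[
K_X+B=f^*(K_Z+B_Z)+M_X .
\]
The discriminant part $B_Z$ records the singular fibres, and the moduli part $M_X$ should be positive because it records how the fibres vary.
The prototype is Kodaira's formula for elliptic surfaces.
In characteristic $0$, nefness of the moduli part on a suitable model was proved for $K$-trivial fibrations by Hodge theory (\cite{Kaw98,Amb04}), and for $K_X+B$ relatively nef by the birational geometry of foliations (\cite{ACSS}).

In characteristic $p>0$, there are results when the fibres are curves (\cite{Wit21}) or satisfy a Frobenius splitting condition (\cite{Pat14,DS17}).
For log canonical fibres of any dimension over a curve, nefness was proved by Benozzo \cite{Ben}, conditionally on resolution of singularities, the log minimal model program (LMMP) and inversion of adjunction.
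We give a simpler proof of that theorem, in the following form.

\begin{theorem}[see Theorem~\ref{t-main}]\label{t-intro}
Assume the existence of log resolutions in dimensions $n$ and $n-1$, and the dlt LMMP in dimension $n$ over curves.
Let $f\colon X\to Z$ be a fibration from a normal projective variety of dimension $n$ onto a normal projective curve over a perfect field of characteristic $p>0$.
Let $(X,B)$ be a pair with $B\geq 0$ whose geometric generic fibre is normal and log canonical, and such that $K_X+B$ is $f$-nef.
Then there are a fibration $g\colon Y\to Z$, birational to $f$ over $Z$, and a pair $(Y/Z,C)$ with Property $(\ast)$ such that:
\begin{itemize}
\item[(i)] $(X/Z,B)$ and $(Y/Z,C)$ are crepant over the generic point of $Z$;
\item[(ii)] the moduli part $M_Y$ is nef.
\end{itemize}
\end{theorem}

This contains both forms of the main theorem of \cite{Ben}, given there in the Introduction and in \S7.4.
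The later and more general form assumes in addition that $p>2$, that $(X,B)$ is log canonical with $\Q$-factorial dlt generic fibre, and that inversion of adjunction and further cases of the LMMP hold.

The proof in \cite{Ben} studies an $M_Y$-negative extremal ray.
If a supporting divisor is not big, it applies Bend and Break, after computing the canonical divisors of Frobenius base changes by means of foliations.
If it is big, the proof creates a log canonical centre on the geometric generic fibre, extracts a divisor over it, proves an adjunction formula for the moduli part, and argues by induction on the dimension.
We replace all of this with the following statement.

\begin{theorem}[see Theorem~\ref{t-nef}]\label{t-intro-nef}
Let $f\colon X\to Z$ be a fibration onto a curve. Let $(X,\Delta)$ be a pair with $\Delta\geq 0$ which has a log resolution and is log canonical over the generic point of $Z$.
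Let $A$ be the divisor of poles of a rational function on $Z$ which is not a $p$-th power.
If $K_X+\Delta$ is $f$-nef, then $K_X+\Delta+2f^*A$ is nef.
\end{theorem}

The error term $2A$ depends only on the base curve.
Hence, if we apply the theorem after a base change by the $e$-th power of Frobenius, the error is divided by $p^e$, and in the limit the moduli part is nef.
For this we only need the boundary to stay effective after the base change. This is an elementary estimate on the conductor, which treats tame and wild fibres alike (Lemma~\ref{l-conductor}).

To prove Theorem~\ref{t-intro-nef}, we set $D=K_X+\Delta+2f^*A$, fix an auxiliary divisor $H$, and use the trace of Frobenius to turn sections of $H+\lfloor mD\rfloor$ into sections of $H+\lfloor (m+1)D\rfloor$.
Such arguments usually require $F$-pure singularities, so that the trace is surjective.
Our observation is that surjectivity on a log resolution, where it is automatic, is enough.
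The sections obtained in this way may have base points on $X$. However, their vanishing order along a horizontal curve is bounded independently of $m$, and this already implies nefness.

As in \cite{Ben}, the $K$-trivial case and the case of threefolds follow.

\begin{corollary}[see Corollaries~\ref{c-trivial} and~\ref{c-three}]
In Theorem~\ref{t-intro}, if $K_X+B\sim_{\Q}f^*L$, then $M_Z:=L-(K_Z+B_Z)$ is nef.
If $n=3$ and $p>3$, both this statement and Theorem~\ref{t-intro} are unconditional.
\end{corollary}

Several ideas are taken from earlier work.
Property $(\ast)$ and the reduction to it by an MMP come from \cite{ACSS,Ben}. Reading the moduli part off the canonical divisors of high Frobenius base changes is an idea of \cite{Ben}.
The closest precedent for Theorem~\ref{t-intro-nef} is Patakfalvi's semipositivity theorem for sharply $F$-pure fibres \cite{Pat14}, whose proof combines Fujita vanishing with an induction on $m$.
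Producing global sections from the trace on the generic fibre is a method of Ejiri \cite{Eji}; see also \cite{EP}.
Induction with a fixed auxiliary divisor goes back to Siu (\cite{Siu98,Pau07}), and we round the boundary as in the extension theorem of \cite{HM10}.
The passage from bounded vanishing orders to nefness is familiar from the study of non-nef loci (\cite{Mus13}).
Finally, Section~\ref{s-sing} is related to the study of inseparable base change in \cite{Tan18} and to the descent of local stability along Frobenius in \cite{BP}.
None of the results of these papers is used in our proofs.

\section{Notation and conventions}

\begin{itemize}
\item We work over a perfect field $k$ of characteristic $p>0$. Varieties are integral.
\item A \emph{fibration} is a morphism $f\colon X\to Z$ from a normal projective variety to a normal projective curve with $f_*\cO_X=\cO_Z$. We put $\KK:=k(Z)$, and write $X_\eta$ and $X_{\geta}$ for the generic and the geometric generic fibre. If $X_{\geta}$ is normal, then it is integral.
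\item We write $D=D^h+D^v$ for the horizontal and vertical parts of a $\Q$-divisor. For a reduced divisor $\Sigma$ on $Z$, we put $f^{-1}(\Sigma):=(f^*\Sigma)_{\mathrm{red}}$.
\item A \emph{pair} $(X,B)$ consists of a normal variety and a $\Q$-divisor with $K_X+B$ $\Q$-Cartier.
If $\pi\colon W\to X$ is projective birational and $W$ is normal, the \emph{crepant boundary} $B_W$ is the unique $\Q$-divisor such that $K_W+B_W\sim_\Q\pi^*(K_X+B)$ and $\pi_*B_W=B$. It need not be effective.
The pair is \emph{log canonical} if all coefficients of all the $B_W$ are at most $1$. This condition is \'etale local, and it can be checked on a single log resolution.
\item Weil divisors are pulled back under finite surjective morphisms, and under extensions of the ground field, by working over the regular locus.
\end{itemize}

\subsection{Resolutions and the Minimal Model Program}

The following two conjectures are among those assumed in \cite{Ben}. We say in each statement which of them we use.

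\begin{conjecture}[Log resolutions in dimension $n$]
For every projective variety $X$ of dimension $n$ over a perfect field and every $\Q$-divisor $B\geq0$ on it, there is a projective birational morphism $\pi\colon W\to X$ with $W$ smooth such that $\pi_*^{-1}B+\Exc(\pi)$ has simple normal crossing (snc) support. Here $\Exc(\pi)$ is the sum of the exceptional prime divisors.
\end{conjecture}

\begin{conjecture}[The dlt LMMP in dimension $n$ over curves]
For every fibration $W\to Z$ and every $\Q$-factorial dlt pair $(W,\Delta)$ of dimension $n$ with $\Delta\geq0$, some $(K_W+\Delta)$-MMP over $Z$ exists and ends with a minimal model or a Mori fibre space over $Z$.
\end{conjecture}

\subsection{Standard results}

Let $V$ be a projective variety over any field, and let $\cF$ be a coherent sheaf on $V$.

\begin{itemize}
\item \emph{Fujita vanishing} (\cite{Fuj83}, \cite[Theorem 1.5]{Kee03}).
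For an ample Cartier divisor $Q$, there is $l\geq1$ such that $H^i(V,\cF(N))=0$ for all $i>0$ and all Cartier divisors $N$ with $N-lQ$ nef.
\item \emph{Mumford regularity} (\cite[Theorem 1.8.5]{Laz04}).
Let $Q$ be ample and base point free, and suppose that $H^i(V,\cF((j-i)Q))=0$ for all $i>0$.
Then, for all $a\geq j$, the sheaf $\cF(aQ)$ is globally generated and $H^0(\cF(aQ))\otimes H^0(Q)\to H^0(\cF((a+1)Q))$ is surjective.
\item \emph{The Negativity lemma} (\cite[Lemma 3.39]{KM98}).
Let $\mu$ be a projective birational morphism of normal varieties and $R$ a $\Q$-Cartier $\Q$-divisor on its source. If $-R$ is $\mu$-nef and $\mu_*R\geq0$, then $R\geq0$.
\item \emph{The conductor formula} (\cite[Proposition 2.3]{Rei94}).
Let $\nu\colon U^\nu\to U$ be the normalisation of a Gorenstein variety, and let $\cC\geq0$ be the divisor on $U^\nu$ defined by the conductor, that is, by the largest ideal of $\nu_*\cO_{U^\nu}$ contained in $\cO_U$. Then $\cO_{U^\nu}(K_{U^\nu}+\cC)\cong\nu^*\omega_U$.
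\end{itemize}

We apply the last formula to base changes of the regular locus of the total space of a fibration. This locus is a flat local complete intersection over $Z$. So its base changes to regular curves or to fields are Gorenstein, and its relative dualising sheaf $\cO(K_X-f^*K_Z)$ commutes with them.

\section{Singularities of fibrations}\label{s-sing}

\subsection{The geometric generic fibre}

\begin{definition}
We write $(X/Z,B)$ for a pair together with a fibration $f\colon X\to Z$. Following \cite{Ben}, we call it \textbf{GGLC} (geometrically generically log canonical) if $X_{\geta}$ is normal and $(X_{\geta},B_{\geta})$ is log canonical.
\end{definition}

Suppose that $X_{\geta}$ is normal, and let $W\to X$ be projective birational with $W$ normal.
Let $\overline W$ be the normalisation of $W_{\geta}$, with conductor divisor $\cC$ and projection $\nu\colon\overline W\to W_\eta$.
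Then $K_{\overline W}+\cC\sim\nu^*K_W$, and $\cC$ is exceptional over $X_{\geta}$.
Hence the crepant boundary of $(X_{\geta},B_{\geta})$ on $\overline W$ is
\begin{equation}\label{e-geometric}
(B_{\geta})_{\overline W}=\cC+\nu^*B_W .
\end{equation}

\begin{lemma}\label{l-generic}
Let $(X/Z,B)$ be GGLC, and let $\Gamma\subset W$ be a horizontal prime divisor with coefficient $b$ in $B_W$.
Then $b\leq1$. If $b=1$, then $W_{\geta}$ is normal at every point over the generic point of $\Gamma$.
\end{lemma}

\begin{proof}
Along a prime divisor over $\Gamma$, the coefficient of \eqref{e-geometric} is $c+\ell b$, where $c\geq0$ and $\ell\geq1$ are the coefficients of $\cC$ and $\nu^*\Gamma$.
By assumption $c+\ell b\leq1$. Thus $b\leq1$, and $b=1$ forces $c=0$.
\end{proof}

\subsection{Frobenius base change}

\begin{construction}\label{construction}
Let $f\colon X\to Z$ be a fibration with $X_{\geta}$ integral, and let $q=p^e$.
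Let $Z'$ be the normalisation of $Z$ in $\KK^{1/q}$.
The scheme $X\times_ZZ'$ is flat over $Z'$ with integral generic fibre, so it is integral. Let $X'$ be its normalisation:
\[
\xymatrix{
X' \ar[r]^{\beta}\ar[d]_{f'} & X\ar[d]^f\\
Z'\ar[r]^{\tau} & Z.
}
\]
Then $f'$ is a fibration and $\beta$ is a finite homeomorphism.
The $q$-th power map identifies $Z'$ with $Z$ as a scheme. For a divisor $A$ on $Z$, we write $A'$ for the corresponding divisor on $Z'$.
Thus $\tau^*A=qA'$ and, as $k$ is perfect, $K_{Z'}=(K_Z)'$.

Let $\cC$ be the conductor divisor on $X'$. It is vertical if $X_{\geta}$ is normal.
For a $\Q$-divisor $B$ on $X$ and a reduced divisor $\Sigma$ on $Z$, put
\[
B'_\Sigma:=\cC+\beta^*B-(q-1)f'^*\Sigma' .
\]
The conductor formula reads $K_{X'}+\cC-f'^*K_{Z'}\sim\beta^*(K_X-f^*K_Z)$, and therefore
\begin{equation}\label{e-basechange}
K_{X'}+B'_\Sigma-f'^*(K_{Z'}+\Sigma')\sim_\Q\beta^*\big(K_X+B-f^*(K_Z+\Sigma)\big).
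\end{equation}
\end{construction}

\begin{lemma}\label{l-conductor}
Let $\Gamma\subset X$ be a prime divisor and write $\beta^*\Gamma=\ell\,\Gamma'$ with $\Gamma'$ prime.
Let $b$ be the coefficient of $\Gamma$ in $B$, and $b'$ that of $\Gamma'$ in $B'_\Sigma$.
Then $b'\geq1+\ell(b-1)$ if $\Gamma$ lies over $\Sigma$, and $b'\geq\ell b$ otherwise. In particular:
\begin{itemize}
\item[(i)] if $B\geq f^{-1}(\Sigma)$, then $B'_\Sigma\geq0$;
\item[(ii)] if $b'\leq1$, then $b\leq1$.
\end{itemize}
\end{lemma}

\begin{proof}
The second inequality is clear, so suppose that $\Gamma$ lies over $z\in\Sigma$.
Let $x$ be a uniformiser of $\cO:=\cO_{X,\Gamma}$, and let $v$ be the $q$-th root of a uniformiser at $z$.
As $k(z)$ is perfect, $1,v,\dots,v^{q-1}$ is a basis of $\cO_{Z',z'}$ over $\cO_{Z,z}$.
So the local ring of $X\times_ZZ'$ at the generic point of $\Gamma$ is $\bigoplus_{i=0}^{q-1}\cO v^i$.
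The element $v^{q-1}/x$ is not in this ring, hence it is not in the conductor, which is an ideal of the discrete valuation ring $\cO_{X',\Gamma'}$.
The coefficient $c$ of $\Gamma'$ in $\cC$ therefore satisfies
\[
c\geq1+\ord_{\Gamma'}(v^{q-1}/x)=1+(q-1)\ord_{\Gamma'}(v)-\ell .
\]
We conclude because $b'=c+\ell b-(q-1)\ord_{\Gamma'}(v)$.
\end{proof}

\subsection{General fibres}

In \cite{Ben}, the next statement is deduced from inversion of adjunction. Lemma~\ref{l-conductor} gives it directly.

\begin{proposition}\label{p-general}
Assume the existence of log resolutions in dimension $n-1$, and let $(X/Z,B)$ be a GGLC pair of dimension $n$ with $B\geq0$.
For all but finitely many closed points $z\in Z$, the pair $(X,B+f^*z)$ is log canonical over a neighbourhood of $z$.
\end{proposition}

\begin{proof}
Take a log resolution of $(X_{\geta},B_{\geta})$. Together with the components of its snc divisor, it is defined over a finite extension of $\KK$. After enlarging this extension, we may assume that it is separable over $\KK^{1/q}$ for some $q=p^e$.
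Apply Construction~\ref{construction} with this $q$. Over the dense open subset of $Z'$ where $\cC=0$, the divisor $K_{X'}+\beta^*B$ is $\Q$-Cartier by \eqref{e-basechange}.

Spread the resolution out over a curve \'etale over this open subset. After shrinking that curve, we get a log resolution of the pullback of $(X',\beta^*B)$ which is smooth over the curve, and whose crepant boundary has relatively snc support and coefficients at most $1$.
If we add a fibre to this boundary, its support is still snc and its coefficients are still at most $1$.
So $(X',\beta^*B+f'^*z')$ is log canonical over a neighbourhood of $z'$, for all but finitely many $z$.

Fix such a point $z$, and put $\Sigma:=z$ and $\Delta:=B+f^*z$. Over a neighbourhood of $z'$ we have $\Delta'_\Sigma=\beta^*B+f'^*z'$.
Let $W\to X$ be projective birational with $W$ normal.
Formula \eqref{e-basechange}, applied to $X$ and to $W$, shows that $(\Delta_W)'_\Sigma$ is the crepant boundary of $(X',\Delta'_\Sigma)$ on $W'$.
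Its coefficients over that neighbourhood are thus at most $1$, and by Lemma~\ref{l-conductor}(ii) so are those of $\Delta_W$.
\end{proof}

\begin{remark}
Given log resolutions in dimension $n-1$, the GGLC condition is equivalent to asking that a general closed fibre be normal and log canonical.
Indeed, geometric normality of the fibres is a constructible condition, and the resolution spread out above restricts to log resolutions of the general fibres, with the same coefficients.
\end{remark}

\section{Moduli and discriminant parts}

We recall the definitions of \cite{ACSS,Ben}, in the case of a one-dimensional base.

\begin{definition}
Let $(X/Z,B)$ be GGLC with $B\geq0$. For a closed point $z\in Z$, let $\gamma_z$ be the supremum of the numbers $\gamma$ such that $(X,B+\gamma f^*z)$ is log canonical over a neighbourhood of $z$.
The \textbf{discriminant part} and the \textbf{moduli part} are
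\[
B_Z:=\sum_z(1-\gamma_z)z\qquad\text{and}\qquad M_X:=K_X+B-f^*(K_Z+B_Z).
\]
Under the assumption of Proposition~\ref{p-general}, the sum is finite.
\end{definition}

\begin{definition}
A GGLC pair $(X/Z,B)$ with $B\geq0$ has \textbf{Property $(\ast)$} if there is a reduced divisor $\Sigma$ on $Z$ such that:
\begin{itemize}
\item[(a)] $B^v=f^{-1}(\Sigma)$;
\item[(b)] $(X,B)$ is log canonical, and so is $(X,B+f^*z)$ for every closed point $z\notin\Sigma$.
\end{itemize}
In this case $\gamma_z=0$ for $z\in\Sigma$ and $\gamma_z=1$ otherwise, so $B_Z=\Sigma$.
\end{definition}

\begin{definition}
Let $(X/Z,B)$ and $(Y/Z,C)$ be pairs which are birational over $Z$, and let $\mu_X,\mu_Y$ be the projections from a normal projective birational model dominating both.
The pairs are \textbf{crepant over the generic point of $Z$} if $\mu_Y^*(K_Y+C)-\mu_X^*(K_X+B)$ is vertical. Here $K_X$ and $K_Y$ are the divisors of the same rational form.
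\end{definition}

\section{The trace of Frobenius and nefness}

\subsection{The trace map}

Let $f\colon X\to Z$ be a fibration with $\dim X=n$.
We fix a non-zero rational $n$-form and use it to define the canonical divisor of every normal birational model of $X$.
All spaces of sections, on such models or on their generic fibres, are regarded as subspaces of the field $k(X)$.
For additive subgroups $V_1,V_2\subseteq k(X)$, we write $V_1\cdot V_2$ for the group generated by the products.

The Cartier operator on $n$-forms, or trace of the absolute Frobenius $F$, becomes an additive map $T\colon k(X)\to k(X)$ with $T(a^ps)=aT(s)$.
In local coordinates at a smooth point, with $\theta=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}$, the operator sends $\prod x_i^{a_i}\,\theta$ to $\prod x_i^{a_i/p}\,\theta$ if $p$ divides every $a_i$, and to $0$ otherwise (see \cite[\S1.3]{BK05}).
This gives two standard properties.
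\begin{itemize}
\item[(T1)] For every Weil divisor $G$ on $X$, we have $T^e\big(H^0(X,K_X+p^eG)\big)\subseteq H^0(X,K_X+G)$. This is checked on the smooth locus, since $X$ is normal.
\item[(T2)] If $W$ is a smooth model and $S$ is a reduced snc divisor on $W$, then $T$ defines a surjection $F_*\cO_W(K_W+S)\to\cO_W(K_W+S)$.
\end{itemize}

\begin{lemma}\label{l-Fujita}
Let $W\to X$ be projective birational with $W$ smooth, and let $S_0$ be a reduced snc divisor on $W$.
There is a divisor $P_0$ on $W_\eta$ such that every divisor $N$ on $W_\eta$ with $N-P_0$ nef is ample and base point free, and satisfies
\[
T^e\big(H^0(W_\eta,K_W+S+p^eN)\big)=H^0(W_\eta,K_W+S+N)
\]
for all $e\geq1$ and all reduced divisors $0\leq S\leq S_0$.
\end{lemma}

\begin{proof}
Let $Q$ be very ample on $W_\eta$.
Apply Fujita vanishing on $W_\eta$ to the sheaves $\cO(-iQ)$ for $1\leq i<n$, and to the kernels of the finitely many surjections (T2) with $0\leq S\leq S_0$. Let $l$ work for all of them, and put $P_0:=lQ$.

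If $N-P_0$ is nef, then $N$ is ample, and it is base point free by Mumford regularity.
Twisting (T2) by $N$ and taking sections gives the case $e=1$.
Since $p^iN-P_0$ is nef for every $i\geq0$, the general case follows by iteration.
\end{proof}

\subsection{Nefness up to a divisor on the base}

\begin{theorem}\label{t-nef}
Let $f\colon X\to Z$ be a fibration and $(X,\Delta)$ a pair with $\Delta\geq0$ and $K_X+\Delta$ $f$-nef.
Suppose that there is a log resolution $\pi\colon W\to X$ of $(X,\Delta)$ such that the horizontal coefficients of $\Delta_W$ are at most $1$.
Let $t\in\KK\setminus\KK^p$, and let $A$ be its divisor of poles on $Z$.
Then $D:=K_X+\Delta+2f^*A$ is nef.
\end{theorem}

\begin{proof}
\textbf{Step 1.} We choose two auxiliary divisors.

Let $P_0$ be given by Lemma~\ref{l-Fujita}, where $S_0$ is the support of $\Delta_W$, and let $r\geq1$ be such that $rD$ is Cartier.
As $D$ is $f$-nef, $\pi^*D$ is nef on $W_\eta$.
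So on $W_\eta$ each divisor $\lfloor m\pi^*D\rfloor$ with $m\geq0$ is the sum of a nef divisor and one of the $r$ divisors $\lfloor i\pi^*D\rfloor$, $0\leq i<r$.
Hence, for a sufficiently ample divisor $P$ on $W_\eta$, Lemma~\ref{l-Fujita} applies to all the divisors
\[
N_m:=P+\lfloor m\pi^*D\rfloor|_{W_\eta},\qquad m\geq0.
\]
Every Weil divisor on $X$ is bounded above by a Cartier divisor.
So there is a Cartier divisor $H$ on $X$ such that $H|_{X_\eta}\geq\pi_*P$ and $H^0(X,H)$ contains a $\KK$-basis of $H^0(W_\eta,P)$. Put
\[
G_m:=H+\lfloor mD\rfloor,\qquad m\geq0.
\]
These are Weil divisors on $X$, and $\pi_*N_m\leq G_m|_{X_\eta}$.

\medskip
\noindent\textbf{Step 2.} We prove by induction on $m$ that
\begin{equation}\label{e-claim}
H^0(W_\eta,N_m)\subseteq\KK\cdot H^0(X,G_m).
\end{equation}

The case $m=0$ holds by the choice of $H$. Assume \eqref{e-claim} for $m$, and write $N:=N_m$ and $G:=G_m$.
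Put $\Theta:=\lfloor(m+1)\Delta\rfloor-\lfloor m\Delta\rfloor$, and let $S$ be the positive part of $\lfloor(m+1)\Delta_W^h\rfloor-\lfloor m\Delta_W^h\rfloor$.
Since $\Delta\geq0$, we have $\Theta\geq0$ and $\pi_*S=\Theta^h$.
Since the coefficients of $\Delta_W^h$ are at most $1$, the divisor $S$ is reduced and $S\leq S_0$. Moreover,
\begin{equation}\label{e-step}
N_{m+1}\leq K_W+S+N\ \text{ on }W_\eta,\qquad G_{m+1}=K_X+\Theta+G+2f^*A\ \text{ on }X.
\end{equation}

The divisor $N$ is ample and base point free. By Serre vanishing and Mumford regularity, there is $j\geq0$ such that, for all $q\geq j$,
\[
H^0(W_\eta,K_W+S+qN)=H^0(W_\eta,K_W+S+jN)\cdot H^0(W_\eta,N)^{q-j}.
\]
As $A$ is ample, we can take $q=p^e\geq j$ so large that $f_*\cO_X(K_X+\Theta+jG)\otimes\cO_Z(qA)$ is globally generated. Then the first factor satisfies
\begin{align*}
H^0(W_\eta,K_W+S+jN)&\subseteq H^0(X_\eta,K_X+\Theta+jG)\\
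&=\KK\cdot H^0(X,K_X+\Theta+jG+qf^*A).
\end{align*}
Applying the inductive hypothesis to the other $q-j$ factors, we obtain
\begin{align*}
H^0(W_\eta,K_W+S+qN)&\subseteq\KK\cdot H^0(X,K_X+\Theta+qG+qf^*A)\\
&\subseteq\KK^q\cdot H^0\big(X,K_X+q(\Theta+G+2f^*A)\big),
\end{align*}
where $\KK^q$ is the field of $q$-th powers.
The second inclusion holds because $\KK=\bigoplus_{i=0}^{q-1}\KK^qt^i$, each of these $t^i$ lies in $H^0(Z,qA)$, and $\Theta\leq q\Theta$.

Now apply $T^e$, recalling that $T^e(a^qs)=aT^e(s)$. By Lemma~\ref{l-Fujita} on the left and (T1) on the right,
\[
H^0(W_\eta,K_W+S+N)\subseteq\KK\cdot H^0(X,K_X+\Theta+G+2f^*A).
\]
By \eqref{e-step}, this gives \eqref{e-claim} for $m+1$.

\medskip
\noindent\textbf{Step 3.} We show that $D\cdot\xi\geq0$ for every curve $\xi\subseteq X$.

Since $D$ is $f$-nef, we may assume that $\xi$ is horizontal. Let $x\in X_\eta$ be its generic point, and fix $w\in W_\eta$ over $x$.
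Let $m$ be a positive multiple of $r$. Then $G_m=H+mD$ is Cartier, and the divisor
\[
\Phi:=\pi^*G_m-N_m=\pi^*H-P
\]
on $W_\eta$ does not depend on $m$.

Choose $s\in H^0(W_\eta,N_m)$ which generates $\cO(N_m)$ at $w$.
By \eqref{e-claim}, $s$ is a $\KK$-linear combination of global sections of $G_m$. Near $w$, the divisor of $s$ as a section of $\pi^*G_m$ is $\Phi$.
So $\Phi$ is effective near $w$; let $c$ be its multiplicity at $w$.
Since $\fm_x\subseteq\fm_w$, we have $s\notin\fm_x^{c+1}\cO_{X,x}(G_m)$.
As $\KK\subseteq\cO_{X,x}$, it follows that some $\sigma_m\in H^0(X,G_m)$ does not lie in $\fm_x^{c+1}\cO_{X,x}(G_m)$.

Let $\cI_i\subseteq\cO_X$ be the $i$-th symbolic power of the ideal of $\xi$, consisting of the functions whose germ at $x$ is in $\fm_x^i$.
The sheaves $\cI_i/\cI_{i+1}$ are coherent and torsion free on $\xi$.
So there is a line bundle $\cL$ on $\xi$, independent of $m$, such that for $0\leq i\leq c$ each of them embeds in a direct sum of copies of $\cL$.
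The section $\sigma_m$ induces a non-zero section of $(\cI_i/\cI_{i+1})(G_m)$ for some $i\leq c$, and hence a non-zero section of $\cL\otimes\cO_\xi(G_m)$. Therefore
\[
\deg\cL+H\cdot\xi+m\,D\cdot\xi\geq0 .
\]
Letting $m\to\infty$, we get $D\cdot\xi\geq0$.
\end{proof}

\section{The canonical bundle formula}

\subsection{Property \texorpdfstring{$(\ast)$}{(*)} case}

This case does not use the LMMP.

\begin{theorem}\label{t-star}
Assume the existence of log resolutions in dimension $n$.
Let $(X/Z,B)$ be a GGLC pair of dimension $n$ with $K_X+B$ $f$-nef, and let $\Sigma$ be a reduced divisor on $Z$ with $B\geq f^{-1}(\Sigma)$.
Then $M:=K_X+B-f^*(K_Z+\Sigma)$ is nef.
In particular, if $(X/Z,B)$ has Property $(\ast)$, then $M_X$ is nef.
\end{theorem}

\begin{proof}
Fix $t\in\KK\setminus\KK^p$, with divisor of poles $A$. Apply Construction~\ref{construction} with $q=p^e$, and put $\Delta:=B'_\Sigma$.
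By Lemma~\ref{l-conductor}(i), $\Delta\geq0$. By \eqref{e-basechange}, $K_{X'}+\Delta$ is $\Q$-Cartier and $f'$-nef.
The pairs $(X'/Z',\Delta)$ and $(X/Z,B)$ have the same geometric generic fibre. So, by Lemma~\ref{l-generic}, the crepant boundary on a log resolution of $(X',\Delta)$ has horizontal coefficients at most $1$.

We can thus apply Theorem~\ref{t-nef} to $(X'/Z',\Delta)$ and the function $t^{1/q}$, whose divisor of poles is $A'$. Together with \eqref{e-basechange}, it shows that
\[
K_{X'}+\Delta+2f'^*A'\sim_\Q\beta^*\Big(M+\frac1q\,f^*(K_Z+\Sigma+2A)\Big)
\]
is nef. As $\beta$ is finite and surjective, $M+\frac1qf^*(K_Z+\Sigma+2A)$ is nef. Now let $e\to\infty$.
\end{proof}

\subsection{General case}

\begin{theorem}\label{t-main}
Assume the existence of log resolutions in dimensions $n$ and $n-1$, and the dlt LMMP in dimension $n$ over curves.
Let $(X/Z,B)$ be a GGLC pair of dimension $n$ with $B\geq0$ and $K_X+B$ $f$-nef.
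Then there are a projective pair $(Y/Z,C)$ with $C\geq0$ and Property $(\ast)$, and a birational map $Y\dashrightarrow X$ over $Z$, such that:
\begin{itemize}
\item[(i)] $(X/Z,B)$ and $(Y/Z,C)$ are crepant over the generic point of $Z$;
\item[(ii)] the moduli part $M_Y$ is nef.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1.} We construct $(Y,C)$.

Let $\Sigma$ be the finite set of points excluded in Proposition~\ref{p-general}, and put $U:=Z\setminus\Sigma$.
Over $U$, the pair $(X,B)$ is log canonical and $B$ has no vertical component.
Let $\pi\colon W\to X$ be a log resolution of $(X,B+f^*\Sigma)$, and put
\[
\Delta:=\pi_*^{-1}\big(B^h+f^{-1}(\Sigma)\big)+\Exc(\pi).
\]
This divisor has snc support and coefficients in $[0,1]$. Every component of a fibre over $\Sigma$ has coefficient $1$ in it.
Write $K_W+\Delta=\pi^*(K_X+B)+E$. Over $U$, the divisor $E$ is effective and $\pi$-exceptional.

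On $W_\eta$, the divisor $K_W+\Delta$ is the sum of a nef divisor and an effective one, so it is pseudo-effective over $Z$.
Hence a $(K_W+\Delta)$-MMP over $Z$ cannot end with a Mori fibre space.
We obtain a fibration $g\colon Y\to Z$ and a dlt pair $(Y,C)$, where $C$ is the pushforward of $\Delta$, such that $K_Y+C$ is $g$-nef.

\medskip
\noindent\textbf{Step 2.} We show that $(X,B)$ and $(Y,C)$ are crepant over $U$, which gives (i).

Let $V$ be a normal projective birational model dominating $W$ and $Y$, with projections $\mu_W$, $\mu_Y$ and $\mu_X:=\pi\circ\mu_W$.
Since $W\dashrightarrow Y$ is an MMP, we have $\mu_W^*(K_W+\Delta)=\mu_Y^*(K_Y+C)+E'$ with $E'$ effective and $\mu_Y$-exceptional. Thus
\[
R:=\mu_Y^*(K_Y+C)-\mu_X^*(K_X+B)=\mu_W^*E-E'.
\]
We apply the Negativity lemma twice over $U$.
As $R$ is $\mu_X$-nef and $\mu_{X*}R=-\mu_{X*}E'\leq0$, we get $R\leq0$.
As $-R$ is $\mu_Y$-nef and $\mu_{Y*}R=\mu_{Y*}\mu_W^*E\geq0$, we get $R\geq0$.
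So $R=0$ over $U$.

\medskip
\noindent\textbf{Step 3.} We show that $(Y/Z,C)$ is GGLC.

A horizontal prime divisor $\Gamma$ on $Y$ is also a divisor on $W$.
Either it is a divisor on $X$, or it is $\pi$-exceptional. In the second case it has coefficient $1$ in $C$, and hence in $B_W$ by Step~2.
In both cases $Y_{\geta}$ is normal over the generic point of $\Gamma$: in the first because $X_{\geta}$ is normal, and in the second by Lemma~\ref{l-generic}.
So $Y_{\geta}$ is regular in codimension $1$. It is also $S_2$, since this property is preserved by field extensions, and therefore it is normal.

By Step~2 and \eqref{e-geometric}, the pairs $(X_{\geta},B_{\geta})$ and $(Y_{\geta},C_{\geta})$ have the same crepant boundary on the normalisation of $V_{\geta}$. Hence the second pair is log canonical too.

\medskip
\noindent\textbf{Step 4.} We check Property $(\ast)$ and conclude.

The pair $(Y,C)$ is log canonical. For $z\in U$, so is $(Y,C+g^*z)$, by Step~2 and the choice of $\Sigma$.
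In particular $C$ has no vertical component over $U$, and Step~1 gives $C^v=g^{-1}(\Sigma)$.
So $(Y/Z,C)$ has Property $(\ast)$, and $M_Y$ is nef by Theorem~\ref{t-star}.
\end{proof}

\subsection{The \texorpdfstring{$K$}{K}-trivial case}

\begin{corollary}\label{c-trivial}
Under the assumptions of Theorem~\ref{t-main}, suppose that $K_X+B\sim_\Q f^*L$ for a $\Q$-divisor $L$ on $Z$. Then $M_Z:=L-(K_Z+B_Z)$ is nef.
\end{corollary}

\begin{proof}
We keep the notation of the previous proof, and let $h\colon V\to Z$ be the induced fibration.
The divisor $R$ is supported over $\Sigma$, and it is now $h$-nef.
Let $J$ be the smallest $\Q$-divisor on $Z$ with $h^*J-R\geq0$. Then $h^*J-R$ contains no whole fibre in its support.
If it were non-zero, then, by connectedness of the fibres, some vertical curve would meet its support without being contained in it. This curve would be $R$-negative, which is impossible. Hence $R=h^*J$.

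So $(X,B+f^*J)$ and $(Y,C)$ have the same crepant boundary on $V$. Comparing log canonical thresholds gives $B_Z+J=\Sigma$. Therefore
\[
M_Y\sim_\Q g^*(L+J-K_Z-\Sigma)=g^*M_Z ,
\]
and $M_Z$ is nef by Theorem~\ref{t-main}.
\end{proof}

\subsection{The canonical bundle formula in dimension \texorpdfstring{$3$}{3}}

\begin{corollary}\label{c-three}
If $n=3$ and $p>3$, then Theorem~\ref{t-main} and Corollary~\ref{c-trivial} hold without conjectural assumptions.
\end{corollary}

\begin{proof}
Log resolutions exist in dimension at most $3$ by \cite{CP08,CP09}.
By \cite[Theorem 1.2]{HW22}, for a $\Q$-factorial dlt threefold pair over a perfect field of characteristic $p>3$ and a projective contraction to $Z$, an MMP with scaling over $Z$ exists and terminates.
\end{proof}

\end{document}
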